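\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Bounded distance geodesic foliations]{An elementary proof of flatness for planes with a bounded distance geodesic foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns and Knieper conjectured that a plane without conjugate points is flat if it is foliated by geodesics at finite Hausdorff distance from one another. Ge and Guijarro proved this for planes that admit total curvature, and excluded such foliations under visibility at a point. We give short proofs of both results from Jacobi fields, the Gauss--Bonnet theorem and the formulas of Crofton and Santal\'o. Two further elementary inequalities remove the extra hypotheses, and give a short proof of the whole conjecture, recently settled by Ge.
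\end{abstract}
\maketitle

\section{Introduction}

A complete Riemannian manifold has no conjugate points if every nontrivial Jacobi field vanishes at most once. Nonpositive curvature implies this condition, and one would like to know which rigidity theorems survive under the weaker hypothesis. The model result is due to E.~Hopf \cite{Hop48}: a $2$-torus without conjugate points is flat. His method of integrating along the geodesic flow was carried to higher dimensions by Green \cite{Gre58}, and to open manifolds by Innami \cite{Inn86} and Guimar\~aes \cite{Gui92}.

The Flat Strip Theorem does not survive. Burns \cite{Bur92} showed that, in a plane without conjugate points, two geodesics at finite Hausdorff distance need not bound a flat region. Burns and Knieper \cite{BK91} predicted that rigidity returns when such geodesics fill the plane.

\begin{conj}\label{conj}
Let $M$ be a complete simply connected surface without conjugate points. If $M$ has a foliation $\F$ by geodesics whose pairwise Hausdorff distances are finite, then $M$ is flat.
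\end{conj}

From now on $M$ is a complete simply connected surface without conjugate points, $K$ is its curvature, and we call such an $\F$ a \emph{bounded distance foliation}. We write $x_\pm=\max\{\pm x,0\}$. The surface \emph{admits total curvature} if $K_+$ or $K_-$ is integrable. It satisfies the \emph{visibility axiom at $p$} if for each $\varepsilon>0$ there is an $R$ such that every geodesic segment at distance greater than $R$ from $p$ subtends an angle at most $\varepsilon$ at $p$. Our first purpose is to give simple proofs of the two main theorems of Ge and Guijarro \cite{GG23}.

\begin{theorem}\label{thm:total}
Conjecture \ref{conj} is true for surfaces that admit total curvature.
\end{theorem}

\begin{theorem}\label{thm:vis}
The visibility axiom at one point of $M$ rules out a bounded distance foliation. Consequently, Conjecture \ref{conj} is true for universal covers of closed surfaces.
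\end{theorem}

The argument in \cite{GG23} goes through a topological classification of line foliations, a case analysis of Shioya's ideal boundary \cite{Shi96}, and the area growth rigidity theorem of Bangert and Emmerich \cite{BE13}. Very recently Ge \cite{Ge26} removed the extra hypotheses.

\begin{theorem}\label{thm:full}
Conjecture \ref{conj} is true.
\end{theorem}

His proof also relies on \cite{BE13}, together with the theorem of Chen and Ge \cite{CG26} on Gromov--Hausdorff convergence to an asymptotic cone. We prove all three theorems without any of these tools.

The argument has two parts. The first shows that the leaves obey the parallel postulate. This statement, and the idea of proving it by comparing areas, are due to Ge \cite[Section 2]{Ge26}. We include a complete proof.

\begin{prop}\label{prop:parallel}
In a bounded distance foliation, every geodesic that is not a leaf meets every leaf.
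\end{prop}

Thus each leaf is seen under an angle $\pi$ from every point off it, which is incompatible with visibility. The second part draws conclusions about curvature. A triangle with a very long base on a leaf has an angle close to $\pi$, and Gauss--Bonnet gives the following.

\begin{prop}\label{prop:sign}
If $M$ admits total curvature and has a bounded distance foliation, then $\int_MK\,dA\ge0$.
\end{prop}

Theorem \ref{thm:total} then follows by averaging the index inequality over all geodesics. For Theorem \ref{thm:full} we add an area comparison, which forces $K\ge0$.

\begin{prop}\label{prop:area}
If some geodesic through $p$ meets almost every geodesic of $M$, then $\Area B(p,r)\le\pi r^2$ for all $r>0$.
\end{prop}

This is proved in Section \ref{sec:area}, which a reader interested only in Theorems \ref{thm:total} and \ref{thm:vis} may skip.

\subsection{Lines in a plane without conjugate points}

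We recall the standard facts that will be used. The exponential map at each point of $M$ is a diffeomorphism. Hence every complete geodesic is a \emph{line}, that is, it minimizes between any two of its points, and it divides $M$ into two half-planes. Two distinct lines meet at most once, and then transversally.

In polar coordinates about a point $p$ the metric is $dh^2+J^2d\theta^2$, where $h=d(p,\cdot)$. A line that misses $p$ is transverse to the lines through $p$ and meets each at most once. It is therefore a graph $h=f(\theta)$ over an open interval of length at most $\pi$, with $f\to\infty$ at both ends. We call this interval its \emph{shadow} from $p$.

The Liouville measure induces a measure $m$ on the space $\Gamma$ of unoriented lines, with the following two properties \cite[Chapter 19]{San04}. \emph{Santal\'o's formula} says that, for a nonnegative Borel function $\Phi$ of unoriented tangent directions,
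\begin{equation}\label{eq:santalo}
\int_\Gamma\int_\ell\Phi\,dt\,dm(\ell)=\int_M\int_0^\pi\Phi(x,\psi)\,d\psi\,dA(x).
\end{equation}
Here $t$ is arclength and $\psi$ is an angular coordinate at $x$. \emph{Crofton's formula} says that, on the lines crossing a fixed line $\ell$,
\begin{equation}\label{eq:crofton}
dm=\sin\alpha\,d\alpha\,dt,
\end{equation}
where $\ell(t)$ is the crossing point and $\alpha\in(0,\pi)$ is the crossing angle. In particular, the lines through a point form a null set, and the lines meeting a segment $[x,y]$ have measure $2d(x,y)$.

\section{Parallels in a bounded distance foliation}

We begin with a weak form of the divergence of geodesics.

\begin{lemma}\label{lem:rays}
If $\sigma$ and $\eta$ are distinct unit speed rays from the same point, then $d(\sigma(t),\eta(t))$ is unbounded.
\end{lemma}

\begin{proof}
Suppose that it is bounded by $C$. The rays are not opposite, so in polar coordinates about their origin we may take them to be $\theta=0$ and $\theta=\theta_0\in(0,\pi)$. The segment $[\sigma(s),\eta(s)]$ is a graph over $[0,\theta_0]$ on which $|h-s|\le C$. For large $t$, the two segments with $s=t\pm(C+1)$ cut from the sector a quadrilateral $Q_t$ of perimeter at most $P=6C+4$, which contains
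\[
W_t=\{t\le h\le t+1,\ 0\le\theta\le\theta_0\}.
\]
The lines meeting $Q_t$ have measure at most $2P$ by \eqref{eq:crofton}. Each spends time at most $P/2$ in $Q_t$, because it minimizes. So $\Area W_t\le P^2/\pi$ by \eqref{eq:santalo}.

Now fix $\theta$, and let $Y$ solve $Y''+KY=0$ along the radial line of direction $\theta$, with $Y(-1)=0$ and $Y'(-1)=1$. Since there are no conjugate points, $Y>0$ on $[0,\infty)$. The positive function $Y/J$ has derivative $-Y(0)/J^2$, so $\int_1^\infty J^{-2}\,dh<\infty$. By Jensen's inequality,
\[
\int_t^{t+1}J\,dh\ge\Big(\int_t^{t+1}J^{-2}\,dh\Big)^{-1/2}\longrightarrow\infty .
\]
Integrating in $\theta$ and using Fatou's lemma, we get $\Area W_t\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parallel}]
Suppose that a line $\eta$ is not a leaf and misses a leaf $\gamma$. The leaf $\sigma$ with $\sigma(0)=\eta(0)$ crosses $\eta$. Orient it so that $\eta$ separates $\sigma(t)$ from $\gamma$ for $t>0$. Then $d(\sigma(t),\eta)\le d(\sigma(t),\gamma)\le C$ for some constant $C$. If $d(\sigma(t),\eta(s))\le C$, then $|s|$ differs from $t$ by at most $C$. So $\sigma(t)$ lies within $2C$ of $\eta(t)$ or of $\eta(-t)$. For $t>2C$ these two closed conditions exclude each other, so one of them holds for all such $t$. This contradicts Lemma \ref{lem:rays}.
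\end{proof}

\begin{cor}\label{cor:leaves}
Let $\F$ be a bounded distance foliation, $\eta$ a line that is not a leaf, and $\lambda_s$ the leaf through $\eta(s)$.
\begin{enumerate}
\item Every leaf is $\lambda_s$ for exactly one $s$, and the open half-planes bounded by $\lambda_s$ are $\bigcup_{a<s}\lambda_a$ and $\bigcup_{a>s}\lambda_a$.
\item The shadow of a leaf from any point off it has length $\pi$.
\item Each leaf meets almost every line.
\end{enumerate}
\end{cor}

\begin{proof}
Every leaf crosses $\eta$ exactly once, and for $a\ne s$ the leaf $\lambda_a$ lies on the same side of $\lambda_s$ as $\eta(a)$. This gives (1). Through a point off a leaf $\gamma$ there passes only one line that misses $\gamma$. This gives (2), and also (3) by \eqref{eq:santalo}.
\end{proof}

\section{Total curvature and long triangles}

In this section $M$ admits total curvature, and $c(D)=\int_DK\,dA\in[-\infty,\infty]$ for a Borel set $D\subset M$. We say that subsets $D_n\subset D$ \emph{exhaust} $D$ if each point of $D$ lies in $D_n$ for all large $n$. In that case $c(D_n)\to c(D)$, by Fatou's lemma applied to $K_+$ and $K_-$.

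\subsection{Curvature along lines}

The next result is known, see \cite{Inn86,Gui92}. The inequality along a single line that we use to prove it is classical as well; see \cite{MZ00} and the references there.

\begin{prop}\label{prop:rigid}
If $c(M)\ge0$, then $M$ is flat.
\end{prop}

\begin{proof}
The hypothesis implies that $K_-$ is integrable. By \eqref{eq:santalo}, $K_-$ is integrable along almost every line, and
\begin{equation}\label{eq:average}
\int_\Gamma\Big(\int_\ell K\,dt\Big)dm(\ell)=\pi\,c(M)\ge0 .
\end{equation}
Fix such a line $\ell$. As it minimizes, $\int_\ell Kf^2\le\int_\ell f'^2$ for every piecewise smooth $f$ with compact support. Take $f=(1+w)\chi_n$, where $w\in C_c^\infty(\R)$, and $\chi_n$ equals $1$ on $[-n,n]$, vanishes outside $[-2n,2n]$ and is linear in between. Letting $n\to\infty$ gives
\[
\int_\ell K(1+w)^2\,dt\le\int_\ell w'^2\,dt .
\]
The choice $w=0$ shows that $\int_\ell K\le0$. By \eqref{eq:average}, equality holds for almost every $\ell$. On such a line, replace $w$ by $\pm\varepsilon w$, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. We get $\int_\ell Kw=0$ for all $w$. So $K$ vanishes along almost every line, and $\int_M|K|\,dA=0$ by \eqref{eq:santalo}.
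\end{proof}

\subsection{Triangles with base on a leaf}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
With the notation of Corollary \ref{cor:leaves}, put $\gamma=\lambda_0$ and $H=\bigcup_{a\ge0}\lambda_a$. By symmetry it suffices to show that $c(H)\ge0$.

For $s>0$, let $x=\eta(s)$, and let $\Delta_s\subset H$ be the union of the segments from $x$ to the points of $\gamma$. The triangles with vertices $x$, $\gamma(-n)$, $\gamma(n)$ exhaust $\Delta_s$, and their angles at $x$ tend to $\pi$ by Corollary \ref{cor:leaves}(2). The total curvature of a triangle is its angle sum minus $\pi$. Hence $c(\Delta_s)\ge0$.

Let $y\in\lambda_a$ with $0<a<s$. The line through $x$ and $y$ crosses $\lambda_a$, so it is not a leaf, and it meets $\gamma$ at a point $z$. Since $\lambda_a$ separates $x$ from $\gamma$, the segment $[x,z]$ meets $\lambda_a$, and it can do so only at $y$. Thus $y\in\Delta_s$. So the sets $\Delta_s$ exhaust $H$ as $s\to\infty$, and $c(H)\ge0$.
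\end{proof}

\section{Transversal lines and the area of balls}\label{sec:area}

In this section we prove Proposition \ref{prop:area}, with no assumption on total curvature. We borrow from \cite[Section 2]{CG26} the count of crossing pairs by their angle with the radial direction, and the use of the triangle inequality to bound that angle in the mean. From \cite[Section 3]{Ge26} we borrow the sorting of lines by the half of the transversal that they cross. The new point is that the two lemmas below are sharp enough to produce the constant $\pi$ directly.

We use polar coordinates about $p$ and discard the lines through $p$. Orient every other line so that $\theta$ increases, and let $\psi\in(0,\pi)$ be its angle with $\nabla h$. Along the line, $h'=\cos\psi$. Let $\Gamma_r$ be the set of lines meeting the closed ball $B(p,r)$, parametrized so that $h(0)\le r$, and put
\[
A(r)=\Area B(p,r),\qquad m_r=m(\Gamma_r).
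\]
Note that $2m_r\le\pi A(r+1)<\infty$ by \eqref{eq:santalo}.

Fix $R>r$. We call a line \emph{bad} at one of its points if $h\sin\psi>R$ there, and we set
\[
E=\int_{\Gamma_r}\int_{\ell\cap\{h\sin\psi>R\}}\sin^2\psi\,dt\,dm(\ell).
\]
In the Euclidean plane $h\sin\psi$ is the distance from $p$ to the line, so $E=0$, while $m_r=2\pi r$. We first bound the excess of $m_r$ in terms of $E$, and then bound $E$ in terms of areas.

\subsection{Lines that cross a ray}

\begin{lemma}\label{lem:count}
If a line $\gamma$ through $p$ meets almost every line, then
\[
(m_r-2\pi R)_+^2\le32E .
\]
\end{lemma}

\begin{proof}
One of the two rays of $\gamma$ from $p$, say $\theta=0$, is crossed by a set $\cH\subset\Gamma_r$ of measure $b\ge m_r/2$. We order $\cH$, and estimate the measure of the predecessors of each line.

\emph{The order.} Each $\ell\in\cH$ is a graph $h=f_\ell(\theta)$ over a shadow that contains $0$ and lies in $(-\pi,\pi)$. Let $\theta_\ell$ be the left end of this shadow. Write $\sigma\prec\ell$ if $\theta_\sigma<\theta_\ell$, or if $\theta_\sigma=\theta_\ell$ and $f_\sigma<f_\ell$ just to the right of $\theta_\ell$. Since distinct lines meet at most once, this is a Borel total order. Put $F(\ell)=m\{\sigma\in\cH:\sigma\prec\ell\}$. Then $\int_\cH F^n\,dm$ is the measure of the $(n+1)$-tuples whose first entry is the largest, which is $b^{n+1}/(n+1)$ by symmetry. Hence $F$ carries $m|_\cH$ to Lebesgue measure on $[0,b]$, and
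\begin{equation}\label{eq:uniform}
\int_\cH(F-\pi R)_+\,dm=\tfrac12(b-\pi R)_+^2 .
\end{equation}

If $\sigma\prec\ell$, then in both cases $f_\sigma<f_\ell$ just to the right of $\theta_\ell$. So either $\sigma$ separates $p$ from $\ell$, or it crosses $\ell$ at a point where $f_\sigma'>f_\ell'$. At such a point the angles $\varphi$ of $\sigma$ and $\psi$ of $\ell$ satisfy $\varphi<\psi$. Therefore $F\le S+G+N$, where
\begin{itemize}
\item $S(\ell)$ is the measure of the lines separating $p$ from $\ell$;
\item $G(\ell)$ is the measure of the lines that cross $\ell$ with $\varphi<\psi$ and are not bad at the crossing;
\item $N(\ell)$ is the measure of the lines of $\cH$ that cross $\ell$ and are bad at the crossing.
\end{itemize}

\emph{The bound $S+G\le\pi R$.} A line counted by $S$ meets two sides of the triangle with vertices $p$, $\ell(-T)$, $\ell(T)$, and misses the side on $\ell$. Every line that meets the side on $\ell$ meets another side. So Crofton's formula gives
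\begin{equation}\label{eq:S}
S\le h(T)+h(-T)-2T\qquad\text{for all }T>0 .
\end{equation}
Let $\omega=\omega(h)=\arcsin\min\{1,R/h\}$, so that the bad angles are those in $(\omega,\pi-\omega)$. By \eqref{eq:crofton}, $G=\int_\ell g\,dt$, where
\[
g=\int_0^\psi\sin(\psi-\varphi)\,d\varphi-\int_\omega^{\pi-\omega}\big(\sin(\psi-\varphi)\big)_+\,d\varphi .
\]
The first integral equals $1-h'$. The second is nonnegative, and is also at least $\int_\omega^{\pi-\omega}\sin(\psi-\varphi)\,d\varphi=-2h'\cos\omega$. Thus
\[
g\le1-h'\qquad\text{and}\qquad g\le1+h'-2h'(1-\cos\omega).
\]
Use the first bound for $t>0$ and the second for $t<0$. Since $\cos\omega(\rho)=0$ for $\rho\le h(0)$, we obtain
\[
\int_{-T}^Tg\,dt\le2T-h(T)-h(-T)+2\int_0^{h(-T)}(1-\cos\omega(\rho))\,d\rho .
\]
By Fubini's theorem,
\[
\int_0^\infty(1-\cos\omega(\rho))\,d\rho=\int_0^{\pi/2}\frac R{\sin s}\,\sin s\,ds=\frac{\pi R}2 .
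\]
Adding \eqref{eq:S} and letting $T\to\infty$ gives $S+G\le\pi R$. Hence $(F-\pi R)_+\le N$.

\emph{The bad crossings.} If one of two crossing lines is bad at the crossing, then so is the one whose angle has the larger sine. By symmetry and \eqref{eq:crofton},
\[
\int_\cH N\,dm\le2\int_\cH\int_{\ell\cap\{h\sin\psi>R\}}\int_{\{\sin\varphi\le\sin\psi\}}|\sin(\psi-\varphi)|\,d\varphi\,dt\,dm(\ell).
\]
The innermost integral equals $1-\cos2\psi=2\sin^2\psi$, so the right side is at most $4E$. Now \eqref{eq:uniform} gives $(b-\pi R)_+^2\le8E$, and the lemma follows from $b\ge m_r/2$.
\end{proof}

\subsection{An inequality between areas}

\begin{lemma}\label{lem:areas}
For $0\le\beta<\pi/2$,
\[
\pi A(r)+\frac12\Big(1-\frac{r^2}{R^2}\Big)E\le2rm_r\cos\beta+2\int_0^\beta\Big[A\Big(\frac{r\sin\beta}{\sin s}\Big)-A(r)\Big]\tan^2s\,ds .
\]
\end{lemma}

\begin{proof}
Put $a=r\sin\beta$. Along $\ell\in\Gamma_r$ consider the Lipschitz function
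\[
u=\sqrt{\max\{h,r\}^2-a^2}.
\]
We have $u(0)=r\cos\beta$ and $u(\pm T)=h(\pm T)+o(1)$ as $T\to\infty$. Since $h(T)+h(-T)\ge2T$, it follows that $\int_{-T}^T|u'|\,dt\ge2T-2r\cos\beta-o(1)$. Therefore
\begin{equation}\label{eq:line}
\int_\ell(1-|u'|)_+\,dt\le2r\cos\beta+\int_\ell(|u'|-1)_+\,dt .
\end{equation}
We integrate this over $\Gamma_r$ and apply \eqref{eq:santalo}.

Inside $B(p,r)$ we have $u'=0$, which contributes $\pi A(r)$ to the left side. Bad points lie outside this ball, and at such a point
\[
1-u'^2=\frac{h^2\sin^2\psi-a^2}{h^2-a^2}\ge\sin^2\psi-\frac{r^2}{h^2}\ge\Big(1-\frac{r^2}{R^2}\Big)\sin^2\psi .
\]
As $1-|u'|\ge\frac12(1-u'^2)$, the bad points contribute at least $\frac12(1-r^2/R^2)E$.

Where $h>r$, we have $|u'|=|\cos\psi|/\cos\tau$ with $\tau=\arcsin(a/h)$, and so
\[
\int_0^\pi(|u'|-1)_+\,d\psi=2(\tan\tau-\tau)=2\int_0^\tau\tan^2s\,ds .
\]
For $s\in(0,\pi/2)$, the condition $s<\tau$ means $h<a/\sin s$. Integration over $\{h>r\}$ thus gives the last term in the statement.
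\end{proof}

\subsection{The largest area ratio}

\begin{proof}[Proof of Proposition \ref{prop:area}]
Fix $\kappa>1$ and take $R=\kappa r$. By Lemma \ref{lem:count}, we may replace the term containing $E$ in Lemma \ref{lem:areas} by $\delta(m_r-2\pi\kappa r)_+^2$, where $\delta=(1-\kappa^{-2})/64$. For $\beta=0$ this reads
\[
\pi\frac{A(r)}{r^2}+\delta\Big(\frac{m_r}r-2\pi\kappa\Big)_+^2\le2\,\frac{m_r}r .
\]
So $m_r/r$ is bounded, and $\Lambda=\sup_{r>0}A(r)/r^2$ is finite. Choose radii $r_k$ such that $A(r_k)/r_k^2\to\Lambda$ and $m_{r_k}/r_k$ has a limit $\mu$.

Now fix any $\beta\in(0,\pi/2)$, take $r=r_k$, divide the inequality by $r_k^2$ and let $k\to\infty$. Since $A(\rho)\le\Lambda\rho^2$ for all $\rho$, the last term contributes at most
\[
2\Lambda\int_0^\beta\Big(\frac{\sin^2\beta}{\sin^2s}-1\Big)\tan^2s\,ds=2\Lambda(\beta-\sin\beta\cos\beta).
\]
Therefore
\[
\Lambda(\pi-2\beta+2\sin\beta\cos\beta)+\delta(\mu-2\pi\kappa)_+^2\le2\mu\cos\beta .
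\]
Letting $\beta\to\pi/2$ gives $\mu\le2\pi\kappa$. If we first drop the square and divide by $2\cos\beta$, the same limit gives $2\Lambda\le\mu$. So $\Lambda\le\pi\kappa$ for every $\kappa>1$, and hence $\Lambda\le\pi$.
\end{proof}

\section{Proofs of Theorems \ref{thm:total}, \ref{thm:vis} and \ref{thm:full}}

In each proof, $\F$ is a bounded distance foliation of $M$.

\begin{proof}[Proof of Theorem \ref{thm:total}]
Proposition \ref{prop:sign} gives $c(M)\ge0$, so $M$ is flat by Proposition \ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vis}]
Suppose that the visibility axiom holds at $p$, and let $R$ correspond to $\varepsilon=\pi/2$. By Corollary \ref{cor:leaves}(2), every leaf meets the closed ball $B(p,R)$. On the other hand, the open sets $\bigcup_{a<s}\lambda_a$ of Corollary \ref{cor:leaves}(1) increase with $s$ and cover $M$. One of them contains this compact ball, and then $\lambda_s$ misses the ball. This is a contradiction.

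The last assertion is deduced as in \cite{GG23}. If $M$ covers a closed surface, we may take that surface to be orientable, and its genus is positive. In genus one it is flat \cite{Hop48}. In higher genus $M$ satisfies the visibility axiom \cite{Ebe72}, which we have just excluded. The assertion is also a special case of Theorem \ref{thm:full}, whose proof uses neither of these references.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Let $p\in M$. The leaf through $p$ meets almost every line by Corollary \ref{cor:leaves}(3), so $\Area B(p,r)\le\pi r^2$ by Proposition \ref{prop:area}. Comparing with the expansion
\[
\Area B(p,r)=\pi r^2-\frac{\pi}{12}K(p)\,r^4+o(r^4)\qquad(r\to0),
\]
we find $K(p)\ge0$. As $p$ is arbitrary, $M$ admits total curvature and $c(M)\ge0$. By Proposition \ref{prop:rigid}, $M$ is flat.
\end{proof}

\end{document}
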